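\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}%
                  {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\mto}{\mapsto}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\ch}{{\mathfrak h}}
\newcommand{\sub}{\subseteq}
\newcommand{\sbull}{{\scriptscriptstyle \bullet}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\evol}{evol}
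\DeclareMathOperator{\flt}{flat}

\begin{document}
\begin{center}
{\Large\bf An elementary proof of regularity for\\[2mm]
diffeomorphism groups of compact convex sets}\vspace{5mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
Gl\"{o}ckner and Neeb proved that the boundary-fixing diffeomorphisms
of a convex body $K\sub\R^n$ form a $C^0$-regular Lie group.
We give a short proof based on finite-dimensional calculus.
Composition, inversion and flows are continuous on every convex body,
and their continuity on the bodies $[-\ve,\ve]^k\times K$
implies their smoothness on~$K$.\vspace{2mm}
\end{abstract}
{\bf Classification:}
22E65 (primary); 58D05, 34A12 (secondary)

\section*{Introduction and statement of the main results}
The diffeomorphisms of a closed manifold form a regular
infinite-dimensional Lie group (see \cite{KaM}, \cite{Mil}).
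The same holds for convex polytopes~\cite{Pol}
and compact locally polyhedral manifolds~\cite{Jak}.
This article concerns an arbitrary \emph{convex body} $K\sub\R^n$,
that is, a compact convex set whose interior $K^0$ is not empty.
Let $C^\infty(K,\R^n)$ be the Fr\'{e}chet space of maps which are smooth
up to the boundary (see~\ref{bodies}), and put
\begin{align*}
\cg&:=C^\infty_{\partial K}(K,\R^n):=\{u\in C^\infty(K,\R^n)\colon u|_{\partial K}=0\},\\
G&:=\Diff_{\partial K}(K):=\{\phi\in\id_K+\cg\colon
\mbox{$\phi$ is a bijection of $K$, $\phi^{-1}$ is smooth}\}.
\end{align*}
We give a new proof of the main theorem of Gl\"{o}ckner and Neeb~\cite{GaN}
(see Sections \ref{secchart}, \ref{secgroup} and~\ref{secreg}):\\[4mm]
{\bf Theorem A.} \emph{The set $G-\id_K$ is open in~$\cg$, and the global chart
$\phi\mto\phi-\id_K$ makes $G=\Diff_{\partial K}(K)$ a $C^0$-regular Lie group.}\\[4mm]
Here \emph{$C^0$-regularity} comprises two assertions.
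First, for every $\gamma\in C([0,1],\cg)$ the problem
\begin{equation}\label{evo}
\dot{\eta}(t)=T\rho_{\eta(t)}(\gamma(t)),\qquad \eta(0)=\id_K
\end{equation}
has a unique $C^1$-solution $\eta\colon[0,1]\to G$,
where $\rho_\phi$ denotes right translation by~$\phi$.
Second, $\evol^r(\gamma):=\eta(1)$ is a smooth function of~$\gamma$,
for the topology of uniform convergence on $C([0,1],\cg)$.\\[2.3mm]
The proof exploits that the class of convex bodies is closed under
products with a cube~$Q$. A family of diffeomorphisms or vector fields on~$K$
with parameter in~$Q$ is a single diffeomorphism or vector field on $Q\times K$,
and composition, inversion and flows act fibrewise.
Directional derivatives of these three operations
are therefore ordinary partial derivatives on $Q\times K$.
So it is enough to show that the operations are \emph{continuous} on every convex body.
This follows from one form of the chain rule and the Arzel\`{a}--Ascoli theorem.
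The boundary condition serves to keep points inside~$K$, and it does so
because an element of~$\cg$, extended by zero, is a Lipschitz map on~$\R^n$.\\[2.3mm]
The proof in \cite{GaN} develops an inverse function theorem with parameters
and a theorem on smooth dependence of fixed points,
both for non-open subsets of locally convex spaces.
It combines them with exponential laws for maps of mixed differentiability
(cf.\ \cite{AaS}) and a local criterion for regularity.
Gl\"{o}ckner and Suri \cite[Example~1.3]{GaS} later obtained the stronger
property of $L^1$-regularity from a general theorem on projective limits of
groups which are Banach manifolds. They also point out that it can be deduced
from the corresponding theorem for diffeomorphisms of~$\R^n$ with support in a
compact set. We use none of these tools.
The inverse function theorem and the theory of differential equations
enter only in their classical form, on open subsets of~$\R^d$.
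In particular, Theorems B and~C of \cite{GaN}
and the results there on $C^r$-diffeomorphisms are neither needed nor reproved.\\[2.3mm]
Several ingredients have precedents.
Closest in method is the work of Michor and Mumford~\cite{MaM} on diffeomorphisms
of~$\R^n$ with bounded derivatives. They bound derivatives by the chain rule and
Gronwall's inequality, as we do, and obtain smoothness by testing on curves,
using the convenient calculus of~\cite{KaM}.
Continuity of the flow map in that setting is treated by Nenning and Rainer~\cite{NaR}.
Our Lemma~\ref{crit} is an elementary substitute for testing on curves and for
exponential laws. Turning parameters into space variables
is a classical device for differential equations (see \cite[Chapter~V]{Har}).
That $\id_K+u\in G$ for all $u\in\cg$ with Lipschitz constant $<1$
was shown in~\cite{CGRS}, and openness is deduced from such a statement by right
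translation in~\cite{Pol}. What we contribute is the reduction of Theorem~A
to continuity on the bodies $Q\times K$; the borrowed steps are proved below as well.\\[2.3mm]
A few more lines recover \cite[Theorem~D]{GaN} (see Section~\ref{secflat}):\\[4mm]
{\bf Corollary B.} \emph{The set $\Diff_{\flt}(K)$ of those $\phi\in G$ for which
$\phi-\id_K$ vanishes to infinite order on $\partial K$
is a $C^0$-regular Lie subgroup of~$G$.}

\section{Preliminaries and notation}\label{secprel}
The Euclidean norm is denoted by $|\cdot|$. A prime denotes the Jacobian matrix
in the space variables, and a dot the derivative in time.
For a curve $\gamma$ in a function space we abbreviate $\gamma_t:=\gamma(t)$.

\begin{numba}\label{bast}
As in \cite{GaN}, smoothness in infinite dimensions is meant in Bastiani's sense.
A map $f$ from an open subset $U$ of a locally convex space~$F$ to a locally convex space
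is \emph{smooth} if it is continuous and, for each $k\geq 1$,
the iterated directional derivative
\[
d^{(k)}f(z,v_1,\ldots,v_k):=(D_{v_k}\cdots D_{v_1}f)(z)
\]
exists and is continuous on $U\times F^k$.
The same definition applies if $U$ is open in a translate of~$F$, such as $\id_K+\cg$.
A smooth map with values in a closed affine subspace is smooth as a map into
that subspace, since all difference quotients and their limits lie in the
associated closed vector subspace.
\end{numba}

\begin{numba}\label{bodies}
Let $L\sub\R^d$ be a convex body. Then $C^\infty(L,\R^m)$ consists of the continuous
maps $f\colon L\to\R^m$ which are smooth on~$L^0$ and whose partial derivatives
$\partial^\alpha f$ all extend continuously to~$L$. It is a Fr\'{e}chet space with the norms
\[
\|f\|_r:=\max_{|\alpha|\leq r}\,\sup_{x\in L}|\partial^\alpha f(x)|,\qquad r=0,1,2,\ldots
\]
This is the space, and the topology, used in~\cite{GaN}.
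As $L^0$ is convex and dense in~$L$, each such $f$ is Lipschitz with constant
$\|f'\|_\infty:=\sup_{x\in L}\|f'(x)\|_{op}$. We shall use the following test:

\emph{A continuous map $f\colon L\to\R^m$ which is smooth on $L^0$ belongs to
$C^\infty(L,\R^m)$ if each $\partial^\alpha f$ is bounded on~$L^0$.}

Indeed, each $\partial^\alpha f$ then has a bounded derivative on the convex set~$L^0$.
It is therefore Lipschitz and extends continuously to~$L$.
\end{numba}

\begin{numba}
For smooth maps $f\colon L^0\to\R^m$, $\phi\colon L^0\to L^0$ and $|\alpha|\geq 1$, we have
\begin{equation}\label{chain}
\partial^\alpha(f\circ\phi)=(f'\circ\phi)\,\partial^\alpha\phi+R_\alpha(f,\phi),
\end{equation}
where $R_\alpha(f,\phi)$ is a linear combination of the maps $(\partial^\beta f)\circ\phi$
with $2\leq|\beta|\leq|\alpha|$, whose coefficients are universal polynomials
in the derivatives of~$\phi$ of order less than~$|\alpha|$.
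For $|\alpha|=1$ this is the chain rule, with $R_\alpha=0$.
The general case follows by induction, using the product rule.
\end{numba}

\begin{numba}\label{ode}
We need three textbook facts (see \cite{Har}, and Chapter~V, Theorem~4.1 there for~(b)).
Let $W\sub\R^d$ be open and $X\colon[0,1]\times W\to\R^d$ be continuous.
\begin{itemize}
\item[(a)]
If $W=\R^d$ and $X(t,\sbull)$ is Lipschitz uniformly in~$t$, then
$\dot{y}=X(t,y)$, $y(t_0)=x$ has a unique solution on $[0,1]$,
for all $t_0\in[0,1]$ and $x\in\R^d$.
\item[(b)]
Suppose that all $\partial_x^\alpha X$ exist and are continuous in $(t,x)$, and that
$\dot{y}=X(t,y)$, $y(0)=x$ has a solution $y_x\colon[0,1]\to W$ for each $x\in W$.
Then all $\partial^\alpha_x y_x(t)$ exist and are continuous in $(t,x)$.
\item[(c)]
(Gronwall's inequality). If $w\colon[0,1]\to[0,\infty[$ is continuous and
$w(t)\leq a+\lambda\int_0^tw(\tau)\,d\tau$ for all~$t$, with constants $a,\lambda\geq0$,
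then $w\leq ae^\lambda$.
\end{itemize}
\end{numba}

\section{Auxiliary results}\label{secaux}
Let $L\sub\R^d$ be any convex body. We begin with a standard compactness argument.

\begin{la}\label{montel}
A bounded sequence $(f_j)$ in $C^\infty(L,\R^m)$ which converges pointwise
converges in $C^\infty(L,\R^m)$.
\end{la}
\begin{proof}
For each $\alpha$, the maps $\partial^\alpha f_j$ are uniformly bounded and uniformly Lipschitz.
By the Arzel\`{a}--Ascoli theorem and a diagonal argument, every subsequence of $(f_j)$ has a
subsequence which converges in $C^\infty(L,\R^m)$.
Its limit can only be the pointwise limit of~$(f_j)$.
\end{proof}

\begin{numba}\label{DV}
Let $D(L)\sub C^\infty(L,\R^d)$ be the set of smooth bijections $\phi\colon L\to L$ such that
$\phi(L^0)=L^0$ and $\phi'(x)$ is invertible for all $x\in L$.
Let $V(L)$ be the set of all $\gamma\in C([0,1],C^\infty(L,\R^d))$ such that
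\[
\dot{y}(t)=\gamma_t(y(t)),\qquad y(0)=x
\]
has a solution $y\colon[0,1]\to L$ for each $x\in L$, with values in $L^0$ if $x\in L^0$.
Both sets carry the induced topologies, which are metrizable.
If $y$ and $z$ are solutions for $\gamma\in V(L)$ and $\delta\in V(L)$, respectively,
and $\lambda:=\sup_\tau\|\gamma_\tau'\|_\infty$, then Gronwall's inequality gives
\begin{equation}\label{gron}
|y(t)-z(t)|\leq e^\lambda\Big(|y(0)-z(0)|+\sup_\tau\|\gamma_\tau-\delta_\tau\|_0\Big).
\end{equation}
In particular, $y$ is determined by~$x$, and the flow map
$\Fl^\gamma_t\colon L\to L$, $x\mto y(t)$ is continuous.
\end{numba}

\begin{prop}\label{cont}
The following are continuous maps into $C^\infty(L,\R^d)$:
\begin{itemize}
\item[\rm(a)] $(f,\phi)\mto f\circ\phi$, on $C^\infty(L,\R^d)\times D(L)$;
\item[\rm(b)] $\phi\mto\phi^{-1}$, on $D(L)$;
\item[\rm(c)] $(\gamma,t)\mto\Fl^\gamma_t$, on $V(L)\times[0,1]$.
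\end{itemize}
\end{prop}
\begin{proof}
The maps $f\circ\phi$, $\phi^{-1}$ and $\Fl^\gamma_t$ are continuous on~$L$ and smooth on~$L^0$.
For $\phi^{-1}$ this follows from compactness of~$L$ and the inverse function theorem,
and for $\Fl_t^\gamma$ from (\ref{gron}) and \ref{ode}\,(b).
Take a convergent sequence of arguments, indexed by~$j$.
By \ref{bodies} and Lemma~\ref{montel}, it suffices to check that
\begin{itemize}
\item[(i)] each partial derivative of the images is bounded on $L^0$, uniformly in~$j$;
\item[(ii)] the images converge pointwise to the image of the limit.
\end{itemize}
Note that (i), applied to constant sequences, shows that all images lie in $C^\infty(L,\R^d)$.
For derivatives of order~$0$, (i) is clear.\\[2.3mm]
(a) Let $f_j\to f$ and $\phi_j\to\phi$. Then (i) follows from (\ref{chain}),
and (ii) holds because $f_j\to f$ uniformly and $f$ is continuous.\\[2.3mm]
(b) Let $\phi_j\to\phi$ in $D(L)$ and $\psi_j:=\phi_j^{-1}$.
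The matrices $\phi_j'(x)$ and $\phi'(x)$, for all $j$ and $x\in L$,
form a compact subset of $\GL_d(\R)$. So their inverses have norm at most some constant~$C$.
Applying (\ref{chain}) to $\phi_j\circ\psi_j=\id_L$, we get
\[
\partial^\alpha\psi_j=(\phi_j'\circ\psi_j)^{-1}
\big(\partial^\alpha\id_L-R_\alpha(\phi_j,\psi_j)\big)\quad\mbox{on $L^0$,}
\]
where the inverse is that of a matrix.
Now (i) follows by induction on~$|\alpha|$. Since $\|\psi_j'\|_\infty\leq C$, we also obtain (ii):
\[
|\psi_j(\phi(x))-x|=|\psi_j(\phi(x))-\psi_j(\phi_j(x))|\leq C\,|\phi(x)-\phi_j(x)|\to0.
\]
(c) Let $(\gamma^j,t_j)\to(\gamma,t_\infty)$. Then (ii) follows from (\ref{gron})
and the continuity of $t\mto\Fl_t^\gamma(x)$.
For (i), put $\eta^j_t:=\Fl^{\gamma^j}_t$.
By \ref{ode}\,(b) we may differentiate
$\eta^j_t(x)=x+\int_0^t\gamma^j_\tau(\eta^j_\tau(x))\,d\tau$ under the integral sign.
Thus, pointwise on~$L^0$,
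\[
\partial^\alpha\eta^j_t=\partial^\alpha\id_L+\int_0^t
\Big(\big((\gamma^j_\tau)'\circ\eta^j_\tau\big)\,\partial^\alpha\eta^j_\tau
+R_\alpha(\gamma^j_\tau,\eta^j_\tau)\Big)\,d\tau .
\]
The $\gamma^j_\tau$ form a bounded subset of $C^\infty(L,\R^d)$.
If the derivatives of $\eta^j_\tau$ of order less than $|\alpha|$ are bounded
uniformly in $j$ and~$\tau$, then so is $R_\alpha(\gamma^j_\tau,\eta^j_\tau)$,
and hence so is $\partial^\alpha\eta^j_\tau$, by Gronwall's inequality.
Induction on $|\alpha|$ gives~(i).
\end{proof}

The next lemma converts continuity into smoothness.
By a \emph{cube} we mean a set $Q=[-\ve,\ve]^k$ with $\ve>0$ and $k\geq1$.
Let $U$ be open in a locally convex space~$F$, or in a translate of~$F$.
For $s\in Q$ and $v\in F^k$ write $s\cdot v:=s_1v_1+\cdots+s_kv_k$, and set
\[
U_Q:=\{(z,v)\in U\times F^k\colon z+s\cdot v\in U\mbox{ for all $s\in Q$}\}.
\]

\begin{la}\label{crit}
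Let $f\colon U\to C^\infty(K,\R^n)$ be a map. Suppose that, for each cube~$Q$, the formula
\[
f_Q(z,v)(s,x):=f(z+s\cdot v)(x)
\]
defines a continuous map $f_Q\colon U_Q\to C^\infty(Q\times K,\R^n)$. Then $f$ is smooth.
\end{la}
\begin{proof}
For $h\in C^\infty(Q\times K,\R^n)$ and $s\in Q^0$, the slice $h(s,\sbull)$
lies in $C^\infty(K,\R^n)$, and $\|h(s,\sbull)\|_r\leq\|h\|_r$.
So $f(z)=f_Q(z,0)(0,\sbull)$ is continuous in~$z$.
For the standard basis vectors $e_i$ of $\R^k$ and small $\tau\neq0$, Taylor's formula gives
\[
\Big\|\frac{h(s+\tau e_i,\sbull)-h(s,\sbull)}{\tau}-(\partial_{s_i}h)(s,\sbull)\Big\|_r
\leq|\tau|\,\|h\|_{r+2}.
\]
Apply this successively to $f_Q(z,v)$, to $\partial_{s_1}f_Q(z,v)$, and so on.
It shows that, for $i=1,\ldots,k$ and $s\in Q^0$, the derivative
$(D_{v_i}\cdots D_{v_1}f)(z+s\cdot v)$ exists in $C^\infty(K,\R^n)$ and equals
$(\partial_{s_i}\cdots\partial_{s_1}f_Q(z,v))(s,\sbull)$. In particular,
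\[
d^{(k)}f(z,v)=\big(\partial_{s_k}\cdots\partial_{s_1}f_Q(z,v)\big)(0,\sbull),
\]
which is continuous in $(z,v)\in U_Q$. The sets $U_Q$ are open because $Q$ is compact,
and they cover $U\times F^k$ as $\ve$ varies.
\end{proof}

\section{The global chart}\label{secchart}
We first note that
\begin{equation}\label{GD}
G=D(K)\cap(\id_K+\cg).
\end{equation}
The inclusion ``$\supseteq$'' holds by Proposition~\ref{cont}\,(b).
Conversely, each $\phi\in G$ fixes $\partial K$ pointwise and so permutes~$K^0$.
Moreover, $(\phi^{-1})'(\phi(x))\,\phi'(x)$ is the identity matrix
for $x\in K^0$, and by continuity for $x\in K$.
Proposition~\ref{cont}\,(a) now shows that $G$ is a group
and that $u\circ\phi\in\cg$ for all $u\in\cg$ and $\phi\in G$.

\begin{numba}\label{zero}
For $u\in\cg$, let $\wt{u}\colon\R^n\to\R^n$ be the extension of $u$ by zero.
Then $\wt{u}$ is Lipschitz with constant $\|u'\|_\infty$.
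Only pairs $x\in K$, $y\notin K$ need to be checked. The segment from $x$ to $y$
contains a point $p\in\partial K$, and
\[
|\wt{u}(x)-\wt{u}(y)|=|u(x)-u(p)|\leq\|u'\|_\infty|x-y|.
\]
\end{numba}

\begin{prop}\label{open}
$G$ is open in $\id_K+\cg$.
\end{prop}
\begin{proof}
Let $u\in\cg$ with $\|u'\|_\infty<1$. For each $y\in\R^n$, the contraction
$x\mto y-\wt{u}(x)$ has exactly one fixed point. So $\id_{\R^n}+\wt{u}$ is a bijection of~$\R^n$.
It fixes all points outside~$K^0$ and therefore permutes both $K^0$ and~$K$.
Since $\|u'(x)\|_{op}<1$, the Jacobian matrix of $\id_K+u$ is invertible at each $x\in K$.
Hence $\id_K+u\in G$, by~(\ref{GD}).
For $\phi\in G$ and $v\in\cg$ with $\|v'\|_\infty\|(\phi^{-1})'\|_\infty<1$, it follows that
$\phi+v=(\id_K+v\circ\phi^{-1})\circ\phi\in G$.
\end{proof}

\section{Smoothness of composition and inversion}\label{secgroup}
Below, $\pr_2\colon\R^k\times\R^n\to\R^n$ is the projection.

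\begin{prop}\label{lie}
The composition $\mu\colon G\times G\to G$ and the inversion $\iota\colon G\to G$ are smooth.
Thus $G$ is a Lie group.
\end{prop}
\begin{proof}
Let $Q=[-\ve,\ve]^k$. For $(\phi,v)\in G_Q$, consider the smooth map
\[
\phi_v\colon Q\times K\to Q\times K,\qquad
\phi_v(s,x):=\Big(s,\ \phi(x)+\sum_{i=1}^ks_iv_i(x)\Big).
\]
It acts on the fibre $\{s\}\times K$ by $\phi+s\cdot v\in G$.
Hence it permutes $Q\times K$ and its interior $Q^0\times K^0$,
and its Jacobian determinant $\det(\phi+s\cdot v)'(x)$ vanishes nowhere.
So $\phi_v\in D(Q\times K)$, and the formula shows that $\phi_v$
depends continuously on $(\phi,v)$.
Identifying $(G\times G)_Q$ with $G_Q\times G_Q$, we have
\[
\mu_Q((\phi,v),(\psi,w))=\pr_2\circ\,\phi_v\circ\psi_w
\qquad\mbox{and}\qquad
\iota_Q(\phi,v)=\pr_2\circ\,(\phi_v)^{-1}.
\]
These are continuous maps into $C^\infty(Q\times K,\R^n)$,
by Proposition~\ref{cont}\,(a) and~(b) for the convex body $L=Q\times K$.
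Now apply Lemma~\ref{crit} and~\ref{bast}.
\end{proof}

\section{Regularity}\label{secreg}
Since $\rho_\phi(\id_K+u)=\phi+u\circ\phi$, we have $T\rho_\phi(u)=u\circ\phi$
for $u\in\cg=T_{\id_K}G$. So (\ref{evo}) reads
\begin{equation}\label{evo2}
\dot{\eta}_t=\gamma_t\circ\eta_t,\qquad\eta_0=\id_K.
\end{equation}

\begin{la}\label{exist}
Each $\gamma\in C([0,1],\cg)$ belongs to $V(K)$, and $\eta_t:=\Fl^\gamma_t$
defines the unique $C^1$-curve $\eta\colon[0,1]\to G$ satisfying {\rm(\ref{evo2})}.
\end{la}
\begin{proof}
The map $(t,x)\mto\wt{\gamma_t}(x)$ is continuous on $[0,1]\times\R^n$
and, by \ref{zero}, Lipschitz in~$x$ uniformly in~$t$.
By \ref{ode}\,(a), its flow maps from time $0$ to time~$t$ exist and are bijections of~$\R^n$.
They fix all points outside~$K^0$ and therefore permute both $K^0$ and~$K$.
Hence $\gamma\in V(K)$, and $\eta_t$ is a bijection of~$K$ which fixes $\partial K$ pointwise.
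Reversing time shows that $\eta_t^{-1}=\Fl^\delta_1$,
where $\delta\in C([0,1],\cg)$ is given by $\delta_\tau:=-t\,\gamma_{t(1-\tau)}$.
By Proposition~\ref{cont}\,(c), both $\eta_t$ and $\eta_t^{-1}$ are smooth,
and $\eta$ is a continuous curve in~$G$.

By Proposition~\ref{cont}\,(a), $\tau\mto\gamma_\tau\circ\eta_\tau$ is a continuous curve
in the Fr\'{e}chet space~$\cg$, so we may integrate it there. The identity
\begin{equation}\label{integral}
\eta_t=\id_K+\int_0^t\gamma_\tau\circ\eta_\tau\,d\tau
\end{equation}
holds because it holds at each $x\in K$. Thus $\eta$ is $C^1$ and satisfies~(\ref{evo2}).
Any solution of (\ref{evo2}), evaluated at $x\in K$, solves the initial value problem
in~\ref{DV}. This gives uniqueness.
\end{proof}

\begin{prop}\label{reg}
The map $\evol^r\colon C([0,1],\cg)\to G$, $\gamma\mto\Fl_1^\gamma$ is smooth.
\end{prop}
\begin{proof}
Let $F:=C([0,1],\cg)$ and $Q=[-\ve,\ve]^k$. For $(\gamma,v)\in F\times F^k$,
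define a time-dependent vector field $\Gamma$ on $Q\times K$ by
\[
\Gamma_t(s,x):=\Big(0,\ \gamma_t(x)+\sum_{i=1}^ks_i\,v_i(t)(x)\Big).
\]
Then $(\gamma,v)\mto\Gamma$ is a continuous linear map into
$C([0,1],C^\infty(Q\times K,\R^{k+n}))$.
By Lemma~\ref{exist}, $t\mto(s,\Fl_t^{\gamma+s\cdot v}(x))$ is an integral curve of~$\Gamma$
on $[0,1]$ starting at $(s,x)$, and it stays in $Q^0\times K^0$ if it starts there.
Hence $\Gamma\in V(Q\times K)$ and
\[
(\evol^r)_Q(\gamma,v)=\pr_2\circ\Fl_1^\Gamma .
\]
By Proposition~\ref{cont}\,(c) for $L=Q\times K$, this is a continuous function of $(\gamma,v)$
with values in $C^\infty(Q\times K,\R^n)$. Now apply Lemma~\ref{crit} and~\ref{bast}.
\end{proof}

Propositions \ref{open} and \ref{lie}, Lemma~\ref{exist} and Proposition~\ref{reg}
together prove Theorem~A.

\section{The subgroup {\boldmath$\Diff_{\flt}(K)$}}\label{secflat}
{\bf Proof of Corollary B.}
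Let $\ch\sub\cg$ be the closed subspace of all $u$ with $\partial^\alpha u|_{\partial K}=0$
for every~$\alpha$. Then $H:=\Diff_{\flt}(K)=G\cap(\id_K+\ch)$
is a submanifold of~$G$ modelled on~$\ch$.
Formula (\ref{chain}), extended to $K$ by continuity,
shows that $u\circ\psi\in\ch$ for all $u\in\ch$ and $\psi\in G$.
For $\phi=\id_K+u\in H$ and $\psi\in H$, the maps
\[
\phi\circ\psi=\psi+u\circ\psi\qquad\mbox{and}\qquad\phi^{-1}=\id_K-u\circ\phi^{-1}
\]
therefore lie in~$H$. If $\gamma\in C([0,1],\ch)$, the integrand in (\ref{integral})
lies in~$\ch$, so $\eta$ is a $C^1$-curve in~$H$.
By \ref{bast}, the restrictions of $\mu$, $\iota$ and $\evol^r$
are smooth as maps into~$H$.\Punkt

\end{document}
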